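# Mass equidistribution on modular curves of growing level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu proved that the mass of a holomorphic newform of weight $k$ and level $q$ equidistributes on a fixed curve $Y_0(N)$ as $qk\to\infty$. We let $N$ grow through divisors of $q$ composed of a fixed set of primes. Under a mild condition on the number of prime factors of $q$, we show that equidistribution holds, uniformly over bounded Lipschitz test functions, exactly when $qk/N\to\infty$.

## 1. Introduction

Write $Y_0(N)=\Gamma_0(N)\backslash\mathbb H$ and $d\mu=y^{-2}dx\,dy$. Throughout, $f$ is a holomorphic newform of even weight $k$, level $q$ and trivial nebentypus, and $N\mid q$. For a bounded function $\phi$ on $Y_0(N)$ put
$$\mu_f(\phi)=\int_{Y_0(q)}\phi\,|f|^2y^k\,d\mu,\qquad D_f(\phi)=\frac{\mu_f(\phi)}{\mu_f(1)}-\frac{\mu(\phi)}{\mu(1)}.$$
Since the curve will vary, so must the test function. Define
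$$\mathcal D_N(f)=\sup\{|D_f(\phi)|:\ |\phi|\le1,\ \phi\text{ is 1-Lipschitz on }Y_0(N)\}.$$
Let $\omega(q)$ be the number of distinct prime factors of $q$.

**Theorem 1.1.** *Fix a finite set $S$ of primes. Let $(f,N)$ run through a sequence in which all prime factors of $N$ lie in $S$.*

1. *If $qk/N\to\infty$ and*
$$\min(N,\omega(q))\le(\log qk)^{o(1)},\tag{1.1}$$
*then $\mathcal D_N(f)\to0$.*
2. *Conversely, if $\mathcal D_N(f)\to0$, then $qk/N\to\infty$.*

For fixed $N$, part (1) is the main theorem of [Hu]. Since $\omega(q)$ is normally about $\log\log q$, condition (1.1) also holds for a set of levels $q$ of density one, whatever $N$ and $k$ are. One special case is the following.

**Corollary 1.2.** *For levels $q$ composed of primes in $S$, and arbitrary $N\mid q$, we have $\mathcal D_N(f)\to0$ if and only if $qk/N\to\infty$.*

For example, newforms of level $p^n$ equidistribute on $Y_0(p^n)$ itself as soon as $k\to\infty$, however slowly compared with $n$. In fixed weight they equidistribute on $Y_0(p^{n-j})$ as soon as $j\to\infty$.

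The case $N=q=1$ is the theorem of Holowinsky and Soundararajan [HS]. Nelson [N1] and Nelson–Pitale–Saha [NPS] allowed $q$ to vary with $N=1$, and Hu [Hu] treated every fixed $N$. On varying surfaces there are quantum ergodicity theorems, which concern almost all forms [LS], [Qiu]. Closest to our method are three works on fourth moments. Ki [Ki] bounded the $L^4$-norm of a Maass form up to an $\epsilon$-power, using the curvature of the phase of the Bessel function. Fischer [Fi] proved the analogue in the depth aspect. Zhu [Zh] obtained an asymptotic formula in Ki's setting, using both a sieve and amplification.

The proof has three parts. The first, in Section 3, is the Holowinsky–Soundararajan argument, carried out for more general vectors and with polynomial dependence on the level. It gives in particular:

**Theorem 1.3.** *There are absolute $A,\delta>0$ such that $\mathcal D_N(f)\ll_SN^A(\log qk)^{-\delta}$ when all prime factors of $N$ lie in $S$.*

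This only reaches a small power of $\log qk$. To go further, we decompose the representations at $S$ into cells, which are eigenspaces of congruence subgroups, as in [How] and [N2]. Section 5 shows that the density of $\mu_f$ is close to a function of bounded level, provided two conditions hold. The cells modulo $r$ must have mass somewhat smaller than $1/r$, and the form must not correlate with a pure tensor. That section uses the curvature idea of Ki and Fischer.

Section 4 proves both conditions. When the Hecke eigenvalues are not too small, it uses amplification in the spirit of [IS] and [BL], with a lattice sum estimated by Poisson summation. Otherwise it uses a sieve. Section 6 completes the proof.

**Remark 1.4.** We expect Theorem 1.1 to hold for all $N\mid q$ with no further condition, but we do not prove this. Section 5 needs $S$ to be fixed. Condition (1.1) is used only to supply small unramified primes in Section 4. A restriction of the same kind appears in [KMT].

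## 2. Notations and preliminary results

### 2.1. Basic definitions

We work along a sequence of newforms and pass to subsequences freely. Implied constants may depend on $S$, on $\epsilon$ and on fixed cutoffs. The letter $A$ denotes a large absolute constant, $\tau$ the divisor function, and $\lambda(n)$ the normalized Hecke eigenvalues. We may assume that every prime of $S$ divides $q$.

Let $G=\mathrm{PGL}_2$, and give $X=G(\mathbb Q)\backslash G(\mathbb A)$ its probability measure. Let $U=\prod U_\ell=\mathrm{GL}_2(\hat{\mathbb Z})$, with principal congruence subgroups $U(r)$. Let $\psi$ be the standard character of $\mathbb A/\mathbb Q$, and put
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
For $z=x+iy$ let $g_z=n(x)a(y)\in G(\mathbb R)$.

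The representation $\pi$ generated by $f$ is tempered at every place. For $u$ in its finite part, $\varphi_u$ denotes the corresponding automorphic form of weight $k$, with $\|\varphi_u\|=\|u\|$.

Write $q=\prod\ell^{c_\ell}$. Fix a subset $S'\subset S$, possibly empty, with $c_p\to\infty$ for $p\in S'$. Let $Q$ be the part of $q$ prime to $S'$. Let $q_\diamond$ be the largest integer prime to $S$ whose square divides $q$. Put
$$T_p=p^{\lceil c_p/2\rceil},\qquad T=\prod_{p\in S'}T_p,\qquad \mathfrak q=kQT,\qquad Z=q_\diamond\log\mathfrak q .$$

- For $\ell\mid Q$, let $v_\ell$ be the unit newvector, $V_\ell$ the span of $U_\ell v_\ell$, and $K_\ell=\ell^{c_\ell}$. By [Ca], $V_\ell$ is an irreducible constituent of $\mathbb C[\mathbb P^1(\mathbb Z/K_\ell)]$ of dimension at least $\frac34K_\ell$.
- For $p\in S'$, let $v_p$ be the translate of the unit newvector by $a(T_p)$. Let $V_p\ni v_p$ be the space of $U_p(T_p)$-fixed vectors, and $K_p=T_p$.

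Set $V=\bigotimes_{p\in S'}V_p$ and $\mathcal V=\bigotimes_{\ell\mid q}V_\ell$. In either space, $v$ denotes the product of the $v_\ell$.

### 2.2. Cells

Fix $p\in S'$ and drop it from the notation. A *scale* is an integer $r$ with $r^2\mid T$. For $\xi\in M_2(\mathbb Z/r)$, let $P_\xi$ project $V$ onto the vectors with
$$\pi(1+(T/r)Y)u=\psi(\operatorname{tr}(\xi Y)/r)u\qquad(Y\in M_2(\mathbb Z_p)).$$
Call $\xi$ a *cell* if $P_\xi\neq0$. A *strip* is the set of cells modulo $r$ with a given entry $\xi_{21}$. The projections at all scales commute, and $\kappa P_\xi\kappa^{-1}=P_{\kappa\xi\kappa^{-1}}$ for $\kappa\in U$.

In the Kirillov model we replace the usual variable $\alpha$ by $m=T\alpha$. Then $v$ is the indicator function of $\mathbb Z_p^\times$. A vector $u\in P_\xi V$ is supported on $m\equiv\xi_{21}\pmod r$ and satisfies
$$u(m(1+tT/r))=\psi(t\xi_{11}/r)u(m)\qquad(t\in\mathbb Z_p).\tag{2.1}$$

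**Lemma 2.1.**

1. *The cells modulo $r$ have trace zero and a common determinant, of valuation at most one. Those with $P_\xi v\neq0$ are antidiagonal with $\xi_{21}$ a unit, and $\|P_\xi v\|$ is the same for all of them.*
2. *A strip has $O(r)$ cells, and a $U$-orbit has $\gg r^2$ cells. The map $x\mapsto n(x)\xi n(-x)$ on $\mathbb Z/r$ is $O(1)$-to-one and stays in one strip.*
3. *We have $\dim V\ll T$, and each irreducible constituent of $V$ has dimension $\gg T$.*

*Proof.* The trace vanishes because the center acts trivially. Given cells $\xi,\xi'$, irreducibility provides $g$ with $P_{\xi'}\pi(g)P_\xi\ne0$. The two characters then agree on $U(T/r)\cap gU(T/r)g^{-1}$. By lattice duality, $\xi'+rM_2(\mathbb Z_p)$ meets $g(\xi+rM_2(\mathbb Z_p))g^{-1}$, so the determinants agree.

The vector $v$ is fixed by the diagonal matrices in $U$. By the Atkin–Lehner relation, $\pm wv$ is the indicator function of $T^2p^{-c_p}\mathbb Z_p^\times$. So its cells are antidiagonal, with $\xi_{21}$ a unit and $\xi_{12}$ of valuation at most one. The diagonal matrices permute them transitively. This proves (1).

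Let $g=(\xi_{21},r)$. The congruence $\xi_{11}^2+\xi_{12}\xi_{21}\equiv-\det\xi$ leaves $O(r/g)$ values of $\xi_{11}$, and then $g$ values of $\xi_{12}$. By (1), $\xi_{21}$ and $2\xi_{11}$ are not both divisible by $p^2$. Hence the centralizer of $\xi$ modulo $r$ has $O(r^2)$ elements, of which $O(1)$ have the form $n(x)$. This proves (2).

Taking $r$ maximal gives the lower bound in (3). By (2), a strip accounts for a proportion $O(1/r)$ of $\dim V$. So for a suitable bounded $r$, at least half of $V$ consists of functions supported on $m\not\equiv0\pmod r$. These are invariant under $1+T\mathbb Z_p$, and so span a space of dimension $O(T)$. ∎

For several primes, scales, cells and strips are products of local ones. Part (3) and Schur's lemma give
$$\dim\mathcal V\int_U|\langle\kappa u,u'\rangle|^2d\kappa\ll\|u\|^2\|u'\|^2\qquad(u,u'\in\mathcal V),\tag{2.2}$$
and likewise for $V$.

### 2.3. Results from the literature

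**(L1)** [Sh] Let $g$ be multiplicative with $0\le g\le\tau^2$. If $(j,d)=1$, $x^{1/2}\le h\le x$ and $d\le h^{1/2}$, then
$$\sum_{x-h<m\le x,\ m\equiv j\,(d)}g(m)\ll\frac h{\varphi(d)\log x}\exp\sum_{\ell\le x}\frac{g(\ell)}\ell .$$

**(L2)** Holowinsky's bound [Ho] holds uniformly in the shift [N1], [He]. For multiplicative $0\le g\le\tau$ and $1\le h\le x$,
$$\sum_{n\le x}g(n)g(n+h)\ll x(\log x)^{\epsilon-2}\exp\sum_{\ell\le x}\frac{2g(\ell)}\ell .$$

**(L3)** [ST] Let $C$ be the analytic conductor of $\pi\times\pi$, and let $\sigma$ be a cuspidal or unitary Eisenstein representation of $G$. Then
$$L(\tfrac12,\pi\times\pi\times\sigma)\ll C(\sigma)^AC^{1/2}(\log 2C)^{-10^{-20}}.$$

**(L4)** We use the triple product formula [Ic], [MV, §4.4] with two local bounds. At any place, the local integral for unit vectors $u_1,u_2,\Psi$ is $\ll C_v^{-1/2}$ times the dimension of the span of $\Psi$ under the maximal compact subgroup [N3, Theorem 1]. Next, let $q',C'$ be the parts of the arithmetic conductors of $\pi$ and $\pi\times\pi$ prime to $S$, and let $q_*=q'/\sqrt{C'}$. Then $q_*\ge q_\diamond$. For newvectors and spherical $\Psi$, the normalized local integrals at $\ell\mid q'$ have product $\ll q'^{-1}q_*^{7/32+\epsilon}$ [N1], [NPS, Corollary 2.8].

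**(L5)** [KS] On the orthogonal complement of the characters in $L^2(X)$, the normalized unramified Hecke operator $T_l$ has norm at most $\tau(l)l^{7/64}$.

Finally, let $\mathcal R$ be the residue of $\sum_{(m,q)=1}\lambda(m)^2m^{-s}$ at $s=1$. Then
$$\mathcal R\gg\frac{q_\diamond^{-\epsilon}}{\log\mathfrak q}\exp\sum_{\ell\le\mathfrak q,\ \ell\nmid q}\frac{\lambda(\ell)^2}\ell .\tag{2.3}$$
Indeed, if $f$ has no CM, then $L(s,\mathrm{Ad}\,\pi)$ has no zero within $c/\log\mathfrak q$ of $1$ [HL, Appendix]. Its values at $1$ and $1+1/\log\mathfrak q$ are therefore comparable. In the CM case the same applies to the factor of degree two [HR]. The quadratic factor has conductor $O(q_\diamond)$, and Siegel's theorem handles it.

### 2.4. Fourier expansion

Define $F:\mathbb H\to\mathcal V$ by $\varphi_u(g_z)=(\dim\mathcal V)^{1/2}\langle u,F(z)\rangle$. Then $y^{-k/2}F$ is antiholomorphic, and $\|F\|^2$ has mean one on $Y_0(1)$.

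On $\mathcal H=L^2(\mathbb H;\mathcal V)$, the group $G(\mathbb R)^+$ acts in weight $-k$ and $U$ acts on the values. Rational matrices of positive determinant that lie in $U_\ell$ for all $\ell\mid q$ act diagonally. For this action, $F$ is $\mathrm{SL}_2(\mathbb Z)$-invariant and $T_lF=\lambda(l)F$ when $(l,q)=1$.

Write $F(z)=\sum_{\alpha\in\mathbb Q_{>0}}F_\alpha(y)e(-\alpha x)$. For $x\in\mathbb Z_\ell$, the matrix $n(x)$ acts on $F_\alpha$ by $\psi_\ell(\alpha x)$. So each $\alpha$ belongs to one strip at each scale.

Let $\beta=\prod_{\ell\mid q}\beta_\ell$ be a random rational number, where the $\beta_\ell$ are independent powers of $\ell$. The exponent of $\beta_\ell$ is distributed as the valuation of $\alpha$ under $|u(\alpha)|^2d^\times\alpha$, averaged over an orthonormal basis of $V_\ell$. Write $\beta=\beta^+/\beta^-$ in lowest terms. Factorization of Whittaker functions and Rankin–Selberg unfolding give, for $\alpha=\beta m$ with $m\in\mathbb N$ prime to $q$,
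$$\|F_\alpha(y)\|^2=\mathbb P(\beta)\frac{\lambda(m)^2}{\mathcal Rm}\cdot\frac{(4\pi\alpha y)^ke^{-4\pi\alpha y}}{\Gamma(k)}.$$
Let $\mathsf m_y(\alpha)=\int_{t\asymp y}\|F_\alpha(t)\|^2dt/t$, where $t/y$ runs over a large fixed interval. The tails of the gamma distribution give
$$\mathsf m_y(\beta m)\ll\mathbb P(\beta)\frac{\lambda(m)^2}{\mathcal RJ}\Big(1+\frac mJ\Big)^{-10},\qquad J=\frac k{\beta y}.\tag{2.4}$$

**Lemma 2.2.** *We have*
$$\mathbb E(\beta_\ell^-)^{-1/2}\ll\tau(K_\ell)^2K_\ell^{-1/2},\qquad\mathbb E\beta_\ell^{1/2}\ll\tau(K_\ell)^2K_\ell^{-1/4},\qquad\mathbb E(\beta^+)^{1/2}\ll q_\diamond^\epsilon.$$

*Proof.* It suffices to sum the bounds
$$\mathbb P(\beta_\ell^-\mid\ell^j)\ll\tau(K_\ell)(\ell^j/K_\ell)^{1/2},\qquad\mathbb P(\ell^j\mid\beta^+)\ll(j+1)^2\ell^{-j},$$
together with $\mathbb P(\ell^j\mid\beta^+)=\ell^{-2j-1}$ for $c_\ell=1$ and $j\geq1$. The last identity follows from the explicit Steinberg newvector.

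The first probability is the proportion of $V_\ell$ fixed by $n(\ell^j\mathbb Z_\ell)$. For $\ell\in S'$, use that a strip has proportion $O(1/r)$. For $\ell\mid Q$, count orbits on $\mathbb P^1(\mathbb Z/K_\ell)$. The points at distance $\ell^{-i}$ from the fixed point $\infty$ form at most $\min(\ell^{c_\ell-i},\ell^{i+j})$ orbits, which gives the bound.

The second probability is an average of $\int_{U_\ell}\langle n(x)\kappa u,\kappa u\rangle d\kappa$ over $|x|\le\ell^j$ and unit vectors $u$. In the regular representation this integral is dominated by the matrix coefficient of the spherical vector $(\int|\kappa u|^2d\kappa)^{1/2}$. By temperedness it is therefore at most the Harish-Chandra function [CHH]. That function is $O((i+1)\ell^{-i})$ at $n(x)$ when $|x|=\ell^i\geq1$. ∎

A *side* is a subset $\Sigma$ of $\{\infty\}\cup\{\ell\mid q\}$. Put $Q_\Sigma=\prod_{\ell\in\Sigma}K_\ell$. Put $k_\Sigma=k$ if $\infty\in\Sigma$, and $k_\Sigma=1$ otherwise. The *size* of $\Sigma$ is $K=k_\Sigma Q_\Sigma$, so complementary sides have sizes with product $\mathfrak q$. A *box* is a set of frequencies $\alpha$ with prescribed class modulo $\mathbb Z_\ell$ for $\ell\in\Sigma$ and, if $\infty\in\Sigma$, with prescribed $\lfloor\alpha y\rfloor$.

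**Lemma 2.3.** *Let $\mathcal L(K)=q_\diamond$ for $K\le\mathfrak q^{1/100}$, and $\mathcal L(K)=\mathfrak q$ otherwise.*

1. *For $y\ge1/\mathfrak q$, the total mass of $\mathsf m_y$ is $\ll(q_\diamond(1+y))^\epsilon$. For $\ell\nmid q$, the $\mathsf m_1$-mass of $\{\ell\mid m\}$ is $\ll(q_\diamond\ell)^\epsilon(\lambda(\ell)^2\ell^{-1}+\ell^{-2})$.*
2. *For $1/\mathfrak q\le y\le1$,*
$$\sum_{\text{boxes }B}\mathsf m_y(B)^2\ll\frac{\mathcal L(K)^\epsilon\tau(Q_\Sigma)^A}{\min(K,\mathfrak q^{1/2})},\qquad\sum_{\text{strips }B\bmod r}\mathsf m_y(B)^2\ll\frac{\mathcal L(r)^\epsilon}r .$$
3. *If $K\le\mathfrak q^{1/2}$, and $d\le\mathfrak q^{1/100}$ is squarefree and prime to $q$, then*
$$\sum_{\text{boxes }B}\max_j\mathsf m_1\{\alpha\in B:\alpha\equiv j\ (d)\}\ll(\mathcal L(K)Kd)^\epsilon d^{-1}.$$

*Proof.* Condition on $\beta$, and let $d_0$ be the $\Sigma$-part of $\beta^-$. Within the range $iJ\le m<(i+1)J$, a box confines $m$ to a reduced class modulo $d_0$ and to an interval of length $J/k_\Sigma$. By (2.4) and the divisor bound, its intersection with a class modulo $d$ has conditional mass
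$$\ll(1+i)^{-5}\mathfrak q^\epsilon\big((k_\Sigma d_0d)^{-1}+J^{-1}\big).$$
The total conditional mass is always $\ll\mathfrak q^\epsilon$.

If $J\ge\mathfrak q^{1/4}$ and $K\le\mathfrak q^{1/100}$, then (L1) and (2.3) give the better bound
$$\ll(1+i)^{-5}(q_\diamond d)^\epsilon(k_\Sigma\varphi(d_0)d)^{-1}.$$
Here we first divide out $(m,d)$ and majorize $\lambda^2$ by $\tau^2$ at the primes of $d$. The ranges $i>J^{1/2}$ are covered by the divisor bound.

Lemma 2.2 gives $\mathbb EJ^{-1/2}\ll y^{1/2}\mathfrak q^{-1/4+\epsilon}$. Hence
$$\mathbb P(J<\mathfrak q^{1/4})\ll y^{1/2}\mathfrak q^{-1/9}.\tag{2.5}$$
Taking $\Sigma$ empty proves the first claim of (1). The second follows from $\mathsf m_1(\ell^i\alpha)=\lambda(\ell^i)^2\ell^{-i}\mathsf m_{\ell^i}(\alpha)$, valid for $\ell\nmid m$.

For (2), bound each conditional sum of squares by the largest mass times the total mass. Then apply Minkowski's inequality in $\beta$, with $\mathbb Ed_0^{-1/2}\ll\tau(Q_\Sigma)^AQ_\Sigma^{-1/2}$. For strips, $d_0$ is instead the $S'$-part of the denominator of $T\beta/r$. Since a strip modulo $r'$ has proportion $O(1/r')$, we have $\mathbb Ed_0^{-1/2}\ll r^{-1/2}$.

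For (3), sum over the at most $k_\Sigma d_0$ boxes in each range. The terms $J^{-1}$ contribute $\ll\mathfrak q^\epsilon\,\mathbb E(k_\Sigma d_0/J)^{1/2}$. By Lemma 2.2 this is $\ll\mathfrak q^{2\epsilon}(K/\mathfrak q)^{1/4}\ll\mathfrak q^{-1/9}$. ∎

## 3. Test functions of small level

**Proposition 3.1.** *There are absolute $A,\delta>0$ with the following property. Let $u\in\mathcal V$ be a unit vector, and let $r$ be composed of primes in $S$. Let $\phi$ be a function on $X$, invariant under $\mathrm{SO}(2)U(r)$, whose derivatives of order at most $A$ are bounded by one. If $\phi^\circ$ is its projection onto the span of the characters, then*
$$\int_X(\phi-\phi^\circ)|\varphi_u|^2\ll r^AZ^{-\delta}.$$

*Proof.* Only $O(1)$ characters occur, so we may assume $\phi^\circ=0$. Averaging over $U_\ell$ for $\ell\notin S$, we may assume that $u$ is the newvector outside $S$. Call the integral $I$, and put
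$$\Lambda=\sum_{\ell\le\mathfrak q,\ \ell\nmid q}\frac{(|\lambda(\ell)|-1)^2}\ell\le\log\log\mathfrak q+O(1).$$

*The first inequality.* Expand $\phi$ spectrally in factorizable vectors, and apply (L3) and (L4). The first bound of (L4) is an operator norm bound in $(u_1,u_2)$, so $u$ need not be factorizable over $S$. For $p\in S$ the conductor exponent of $\pi_p\times\pi_p$ is $c_p+O(1)$, because the central character is trivial. Hence $\log(2Cq_*)\gg\log\mathfrak q$. We obtain, for an absolute $\delta_0>0$,
$$I\ll\frac{r^Aq_\diamond^{-1/3}}{(\log\mathfrak q)^{\delta_0}L(1,\mathrm{Ad}\,\pi)}\ll\frac{r^AZ^\epsilon q_\diamond^{-1/3}}{(\log\mathfrak q)^{\delta_0}}\exp\big(3\sqrt{\Lambda\log\log\mathfrak q}\big).\tag{3.1}$$
The last step uses (2.3) and Cauchy–Schwarz.

*The second inequality.* Let $1\le r,Y\le\log\mathfrak q$. For a suitable fixed bump function $b_0$,
$$Y^{-1}\sum_{\gamma\in\Gamma_\infty\backslash\mathrm{SL}_2(\mathbb Z)}b_0(Y\operatorname{Im}\gamma z)=1+O\big((y/Y)^{1/2}\big)$$
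on the fundamental domain. Insert this series in $I$. By Lemma 2.3(1) the error is $O(Z^\epsilon Y^{-1/2})$. Now unfold.

At height $y\asymp1/Y$, the Fourier coefficients of $\phi$ are indexed by $h\in r^{-1}\mathbb Z$ and are $O((1+|h|/Y)^{-3})$. The spectral expansion shows that the constant term is $O(r^AY^{-1/2})$. By (2.2), with $\mathsf m=\mathsf m_{1/Y}$,
$$I\ll r^AZ^\epsilon Y^{-1/2}+\sum_{h\ne0}(1+|h|/Y)^{-3}\sum_\alpha\sqrt{\mathsf m(\alpha)\mathsf m(\alpha+h)}.$$
The frequencies with $\beta^+>Y^8$ or $J<\mathfrak q^{1/4}$ have mass $O(Z^\epsilon Y^{-4})$, by Lemma 2.2 and (2.5). They contribute $O(rZ^\epsilon/Y)$.

For the other frequencies let $d=\operatorname{lcm}(r,\beta^-)$, which is the same for $\alpha$ and $\alpha+h$. Then $J\le kYd\le rY^8J$. Let $g(n)$ be $|\lambda|$ of the part of $n$ prime to $q$. By (2.4),
$$\mathsf m(n/d)\ll rY^8\,\mathbb P(d)\frac{g(n)^2}{\mathcal RkYd}\Big(1+\frac n{kYd}\Big)^{-10}.$$
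Apply (L2) with shift $|h|d$, then (2.3), and sum over $d$ and $h$. This gives
$$I\ll r^AZ^\epsilon(Y^{-1/2}+Y^9e^{-\Lambda}).\tag{3.2}$$

If $q_\diamond\ge(\log\mathfrak q)^{20}$ or $\Lambda\le(\delta_0/6)^2\log\log\mathfrak q$, use (3.1). Otherwise the claim is trivial for $r>\log\mathfrak q$, and for smaller $r$ it follows from (3.2) with $Y=e^{\Lambda/10}$. ∎

The function $|\varphi_v|^2$ is invariant under $a(\hat{\mathbb Z}^\times)$, so $\int\phi^\circ|\varphi_v|^2=\int\phi$. Taking $S'$ empty, and smoothing a Lipschitz function at a small negative power of $Z$, proves Theorem 1.3.

Fix $b\in C_c^\infty(\mathbb H)$ with $0\le b\le1$. Let $\rho$ be the positive operator on $V$ obtained from $\int b^2F\otimes\bar F\,d\mu$ by taking the trace over the $V_\ell$ with $\ell\mid Q$. It has trace $O(1)$. Put $\nu(\xi)=\operatorname{tr}(\rho P_\xi)$. For $S_1\subset S'$, let $\rho_{S_1}$ be the further partial trace acting on $\bigotimes_{p\in S_1}V_p$, and let $T_{S_1}=\prod_{p\in S_1}T_p$.

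**Corollary 3.2.** *There is $\eta>0$ such that $\nu(\xi)\ll r^{-2}$ for cells modulo $r\le Z^\eta$, and $\|\rho_{S_1}\|_{\rm op}\ll T_{S_1}^{-1}$ when $T_{S_1}\le Z^\eta$.*

*Proof.* Let $P$ be a projection of $\mathcal V$ commuting with $U(r)$. Let $\phi$ be the Poincaré series of $b^2\otimes1_{U(r)}/\operatorname{vol}U(r)$. Its derivatives are $O(r^4)$, and $\phi^\circ\ll1$. Apply Proposition 3.1 to an orthonormal basis of $P\mathcal V$. For $r\le Z^\eta$ this gives $\int b^2\|PF\|^2d\mu\ll\operatorname{rank}P/\dim\mathcal V$. Both claims now follow from Lemma 2.1. ∎

## 4. Two non-concentration estimates

In this section we assume $\omega(q)\le Z^{o(1)}$.

### 4.1. Bounds for lattice sums

Let $\mathcal G=G(\mathbb R)^+\times G(\mathbb Z/Q_1)$. A *coefficient of modulus $Q_1$* is a nonnegative function $\vartheta(g)=\langle g\mathbf h,\mathbf h\rangle$. Here $\mathbf h$ is a Hilbert space valued function on $\mathcal G$ of $L^2$-norm $O(1)$, supported in a fixed compact set in the real variable. We put $\vartheta(\gamma)=0$ for integral matrices that do not map to $\mathcal G$.

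For a primitive vector $\mathbf a\in\mathbb Z^2$, choose $\sigma\in\mathrm{SL}_2(\mathbb Z)$ with $\sigma\mathbf a=\mathbf e=(1,0)^t$. Put $n_{\mathbf a}(x)=\sigma^{-1}n(x)\sigma$ and
$$\mathcal N(\mathbf a)=\frac{|\mathbf a|^2}{Q_1}\sum_{x'\bmod Q_1}\int_{\mathbb R}\vartheta(n_{\mathbf a}(x),n_{\mathbf a}(x'))\,dx .$$
Let $K=k_1Q_1$ with $k_1\geq1$. We call $\vartheta$ *$K$-flat* if its derivatives of order $j$ are $O_j(k_1^j)$, and $\mathcal N(\mathbf a)\ll|\mathbf a|^4K^{-1+\epsilon}$ for $|\mathbf a|\le K^{1/2}$.

**Lemma 4.1.** *In the following sums, $\gamma$ runs over $M_2(\mathbb Z)$.*

1. *If $\vartheta$ is $K$-flat and $K^{2/3}\le H\le K^{3/4}$, then $\sum_{H^2/4\le\det\gamma\le H^2}\vartheta(\gamma)\ll K^{2+\epsilon}$.*
2. *Every coefficient satisfies $\sum_{\det\gamma=l}\vartheta(\gamma)\ll l^\epsilon\big(l^{39/64}+l\,\tau(Q_1)\mathcal N(\mathbf e)\big)$.*

*Proof.* Let $\mathbf h_{\mathbf a}$ be the average of $\mathbf h$ under $(n_{\mathbf a}(x),n_{\mathbf a}(x'))$ with $|x|\le|\mathbf a|^{-2}$. It still has bounded support, and $\|\mathbf h_{\mathbf a}\|^2\ll\mathcal N(\mathbf a)$. In particular
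$$\int_{\mathcal G}\vartheta=\int_{\mathcal G}\langle g\mathbf h_{\mathbf e},\mathbf h_{\mathbf e}\rangle\,dg\ll\mathcal N(\mathbf e).$$

The sum in (2) is a constant multiple of $l^{1/2}\langle T_lP,P\rangle$, where $P$ is the Poincaré series of $\mathbf h$ on $X$. We have $\|P\|\ll1$. There are $O(\tau(Q_1))$ relevant characters, and the projection of $P$ on each has squared norm $O(\int\vartheta)$. So (2) follows from (L5).

For (1), insert a smooth majorant $\varpi(\det\gamma/H^2)$. By Poisson summation the sum becomes $H^4\sum_{\zeta\in M_2(\mathbb Z)}I(\zeta)$, where
$$I(\zeta)=\int\varpi(\det Y)\,\vartheta(Y,Y')\,e\big(\operatorname{tr}\zeta(Y'-HY)/Q_1\big)\,dY\,dY'.$$
Here $Y\in M_2(\mathbb R)$, and $Y'\in M_2(\mathbb Z/Q_1)$ has the probability measure. The terms with $|\zeta|>K^{1+\epsilon}/H$ are negligible. The term $\zeta=0$ contributes $\ll H^4K^{-1+\epsilon}\le K^{2+\epsilon}$.

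For $\zeta\neq0$, substitute $(Y,Y')=g_1g_2$. Average $g_1$ over the product of a fixed neighborhood of $1$ in $\mathrm{GL}_2(\mathbb R)$ with $\mathrm{GL}_2(\mathbb Z/Q_1)$. We have $\vartheta(g_1g_2)=\langle g_2\mathbf h,g_1^{-1}\mathbf h\rangle$, and Mellin inversion separates the variables in $\varpi$. So $|I(\zeta)|$ is $\ll K^\epsilon$ times the $L^2$ operator norm of the exponential kernel in $(g_1,g_2)$, restricted to bounded sets.

Suppose $\det\zeta\ne0$. By Plancherel, the real kernel has norm at most $Q_1^2/(H^2|\det\zeta|)$. The finite kernel has norm at most $(\det\zeta,Q_1^2)/Q_1^2$. Each value of $\det\zeta$ is taken $\ll K^\epsilon(K/H)^2$ times. These terms therefore contribute $\ll K^{2+\epsilon}$.

Suppose $\zeta=m\mathbf a\mathbf b^t$ with $\mathbf a,\mathbf b$ primitive and $m\geq1$. The phase and the determinant are invariant under $n_{\mathbf a}$ on the right and $n_{\mathbf b^\perp}$ on the left. So we may first replace $\vartheta(g)$ by $\langle g\mathbf h_{\mathbf a},\mathbf h_{\mathbf b^\perp}\rangle$. Plancherel in two dimensions then gives
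$$I(\zeta)\ll K^\epsilon\frac{(m,Q_1)}{Hm|\mathbf a||\mathbf b|}\sqrt{\mathcal N(\mathbf a)\mathcal N(\mathbf b^\perp)}\ll K^{2\epsilon}\frac{(m,Q_1)|\mathbf a||\mathbf b|}{HKm}.$$
These terms contribute $\ll K^\epsilon H^3K^{-1}(K/H)^3=K^{2+\epsilon}$. ∎

### 4.2. Amplification and the sieve

Put $\delta_1=10^{-4}$. Let $K$ be large and $P_0\ge\max(\log K,\omega(q))^{1/\delta_1}$. Let $\mathcal P$ be the set of primes in $[P_0,K^{\delta_1}]$ not dividing $q$. Call $(K,P_0)$ *degenerate* if
$$\sum_{\ell\in\mathcal P\cap[P,2P]}|\lambda(\ell)|\le P^{1-\delta_1}\qquad\text{for all }P\ge P_0 .$$
Let $\mathcal X$ be the set of rationals $x$ in a large fixed symmetric interval whose denominator $d(x)$ is squarefree, prime to $q$, and in $[P_0,K^{2\delta_1}]$.

**Lemma 4.2.** *Let $h\in\mathcal H$ have norm $O(1)$ and be supported in $\operatorname{supp}b$.*

1. *Suppose $(K,P_0)$ is not degenerate. Suppose $|\langle\gamma h,h\rangle|^2\ll\vartheta_1(\gamma)\vartheta_2(\gamma)$ for integral $\gamma$ of positive determinant prime to $q$. Here the $\vartheta_i$ are coefficients with moduli $Q_i\mid q$, $\vartheta_1$ is $K$-flat, and $\tau(Q_2)\mathcal N_2(\mathbf e)\ll K^{-3/4}$. Then $|\langle F,h\rangle|^2\ll K^{-1/30}$.*
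2. *If $(K,P_0)$ is degenerate, then*
$$|\langle F,h\rangle|^2\ll\frac{\log P_0}{\log K}+O_\epsilon\big(q_\diamond^\epsilon P_0^{-\delta_1/2}\big)+\log K\sum_{x\in\mathcal X}\frac{|\langle n(x)h,h\rangle|}{d(x)}.\tag{4.1}$$

*Proof.* (1) Take $P$ violating degeneracy, and let $j=\lfloor\frac34\log K/\log2P\rfloor\le P^{\delta_1}$. Sum $|\lambda(l)|$ over the products $l$ of $j$ distinct primes of $\mathcal P\cap[P,2P]$. The result is at least $(P^{1-\delta_1}-2j)^j/j!\ge P^{(1-3\delta_1)j}$. So for some $H\in[K^{3/4-2\delta_1},K^{3/4}]$,
$$\sum_{H/2\le l\le H,\ (l,q)=1}|\lambda(l)|\ge H^{1-4\delta_1}.$$

Apply $\sum_l\operatorname{sgn}\lambda(l)\,T_l$ to the Poincaré series of $h$, and pair with $F$. Cauchy–Schwarz and the Hecke relations give
$$H^{2-8\delta_1}|\langle F,h\rangle|^2\ll H^{-1+\epsilon}\sum_dd\sum_{H^2/4\le d^2\det\gamma\le H^2}|\langle\gamma h,h\rangle|,$$
where $d\det\gamma$ is prime to $q$. Since $\vartheta_1(\gamma)=\vartheta_1(d\gamma)$, Lemma 4.1 gives
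$$\sum_{d,\gamma}\vartheta_1(\gamma)\ll K^{2+\epsilon},\qquad\sum_{d,\gamma}d^2\vartheta_2(\gamma)\ll H^{103/32+\epsilon}.$$
Hence $|\langle F,h\rangle|^2\ll K^{1+\epsilon}H^{-89/64+8\delta_1}\ll K^{-1/30}$.

(2) Let $\check h=\sum_{j\in\mathbb Z}n(j)h$. We work with $n(\mathbb Z)$-invariant functions on a fixed horizontal band. For $(d,q)=1$, the projection onto the frequencies divisible by $d$ is $\Pi_d=d^{-1}\sum_{a\bmod d}n(a/d)$. Let $\Pi$ project onto the frequencies with no prime factor in $\mathcal P$.

Degeneracy and Lemma 2.3(1) give $\|(1-\Pi)F\|^2\ll q_\diamond^\epsilon P_0^{-\delta_1/2}$. It remains to bound $\|\Pi\check h\|^2$. Take upper bound linear sieve weights $s_d$ for $\mathcal P$, of level $K^{2\delta_1}$ and with $|s_d|\le1$. Then
$$\|\Pi\check h\|^2\le\sum_ds_d\langle\Pi_d\check h,\check h\rangle=\sum_{x\in\mathbb Q}\Big(\sum_{d(x)\mid d}\frac{s_d}d\Big)\langle n(x)h,h\rangle .$$
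For integral $x$, the inner sum is $\ll\prod_{\ell\in\mathcal P}(1-1/\ell)\ll\log P_0/\log K$, because $\omega(q)\le P_0$. For other $x$ it is $O(\log K/d(x))$. ∎

To check flatness we use the following observation. Let $\mathbf a,\sigma$ be as in §4.1 and $y_0=|\mathbf a|^{-2}$. The function $\sigma(bF)=(b\circ\sigma^{-1})F$ is supported at height $\asymp y_0$. The Fourier transform of $b\circ\sigma^{-1}$ in $x$ is $O(y_0(1+y_0|t|)^{-10})$. Also, $F_\alpha$ and $F_{\alpha'}$ are orthogonal unless $\alpha-\alpha'\in\mathbb Z$. By Cauchy–Schwarz, the spectral measure of $\sigma(bF)$ under $n(\mathbb R)\times n(\hat{\mathbb Z})$ is therefore
$$\ll\sum_\alpha\mathsf m_{y_0}(\alpha)\,(1+y_0|t-\alpha|)^{-10}dt\otimes\delta_{\alpha\bmod\mathbb Z}.\tag{4.2}$$
The same holds for $b^2F$.

We also fix a smooth coefficient $\vartheta_\infty$ of modulus one, with $\vartheta_\infty(g)\ge1$ whenever $g\operatorname{supp}b$ meets $\operatorname{supp}b$.

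### 4.3. Heavy cells

Call a cell modulo $r$ *heavy* if $r>Z^\eta$ and $\nu(\xi)>r^{-1}(\log r)^{-|S|-1}$. Let $\Omega_r$ be the set of these cells. Let $P_\Omega$ project onto the span of the heavy cells of all scales.

**Proposition 4.3.** *We have $\operatorname{tr}(\rho P_\Omega)\to0$.*

*Proof.* Group the scales into blocks $K<r\le K^2$, with $K=Z^{\eta2^i}$ and $i\ge0$. A block contains $O((\log K)^{|S|})$ scales. Fix $\epsilon_0>0$, and put
$$\Delta=(1+\omega(q))\,\mathcal L(K^2)^{\epsilon_0}\log K,\qquad P_0=\Delta^{10(|S|+1)/\delta_1}.$$
We claim that the heavy cells of a block span a space of mass
$$\ll(\log P_0/\log K)^{1/2}+O_{\epsilon_0}((\log K)^{-1/2}).$$
Only $O(1)$ nonempty blocks have $\mathcal L(K^2)=\mathfrak q$. So the sum over all blocks is $O(\epsilon_0^{1/2})+o(1)$, which suffices.

Suppose first that $(K,P_0)$ is not degenerate. Then neither is $(r,P_0)$, for any $r$ in the block. Let $P_r=\sum_{\xi\in\Omega_r}P_\xi$ and $h=b^2P_rF$, so that $\langle F,h\rangle=\nu(\Omega_r)$. Put $\mathbf h=\nu^{1/2}1_{\Omega_r}$. Then
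$$|\langle\gamma h,h\rangle|\le\vartheta(\gamma):=\vartheta_\infty(\gamma)\sum_\xi\mathbf h(\xi)\mathbf h(\gamma\xi\gamma^{-1}).$$
We have $\mathbf h\ll r^{1/2+\epsilon}\nu$ and $\mathcal L(r)\le r^{O(1)}$. So Lemma 2.1(2), (4.2) and Lemma 2.3(2) give
$$\mathcal N(\mathbf a)\ll\frac1r\sum_{\text{strips }B}\Big(\sum_{\xi\in\sigma^{-1}B\sigma}\mathbf h(\xi)\Big)^2\ll r^\epsilon|\mathbf a|^4\sum_B\mathsf m_{y_0}(B)^2\ll|\mathbf a|^4r^{-1+2\epsilon}.$$
Thus $\vartheta$ is $r$-flat. Lemma 4.2(1) with $\vartheta_1=\vartheta_2=\vartheta$ gives $\nu(\Omega_r)\ll r^{-1/60}$, which proves the claim.

Now suppose that $(K,P_0)$ is degenerate. Remove from each $\Omega_r$ the strips of $\nu$-mass greater than $\Delta^{|S|+2}/r$. By Lemma 2.3(2), the total mass removed is $O_{\epsilon_0}(1/\log K)$. Each $\Omega_r$ now has $O(\Delta^{2|S|+3})$ cells in every strip. The elements of $\mathcal X$ are distinct modulo $r$. So Lemma 2.1(2) gives the operator bound
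$$\sum_{x\in\mathcal X}n(x)P_rn(-x)\ll\Delta^{2|S|+3}.$$

Let $P$ project onto the span of the ranges of these $P_r$, and let $h=b^2PF$. Write $h$ as an orthogonal sum of vectors $h_r=P_rh_r$. Since all cell projections commute,
$$|\langle n(x)h_r,h_{r'}\rangle|\le\|P_{r'}n(x)h_r\|\,\|P_rn(-x)h_{r'}\|.$$
Cauchy–Schwarz now gives $\sum_{x\in\mathcal X}|\langle n(x)h,h\rangle|\ll\Delta^{3|S|+3}$. As $\langle F,h\rangle=\operatorname{tr}(\rho P)$, the claim follows from (4.1). ∎

### 4.4. Partial traces

**Proposition 4.4.** *If $S_1\subset S'$ is nonempty and $\mathfrak q/T_{S_1}\to\infty$, then $\|\rho_{S_1}\|_{\rm HS}\to0$.*

*Proof.* Otherwise, along a subsequence, $\rho_{S_1}$ has a unit eigenvector $u$ with eigenvalue $\gg1$. By Corollary 3.2, $T_{S_1}>Z^\eta$.

Consider the side $S_1$ and its complement. Let $K=k_1Q_1\le\mathfrak q^{1/2}$ be the smaller of their sizes. Then $K\to\infty$, $\mathcal L(K)\le K^{O(1)}$ and $\omega(q)\le K^{o(1)}$. For $K=T_{S_1}$ this follows from $K>Z^\eta$. In the other case it follows from $K\ge Q$.

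Let $u'=\langle b^2F,u\rangle$ be the partial inner product, and let $h=u\otimes u'$. Then $\langle F,h\rangle=\langle\rho_{S_1}u,u\rangle\gg1$. The functions
$$\vartheta_\infty(g)|\langle gu,u\rangle|^2\qquad\text{and}\qquad|\langle gu',u'\rangle|^2$$
are coefficients attached to the two sides. This is because the tensor product of the regular representation with any unitary representation is a multiple of the regular representation, compatibly with supports. Their product dominates $|\langle\gamma h,h\rangle|^2$. Cauchy's estimate on discs of radius $\asymp1/k$ shows that the second has derivatives $O_j(k^j)$. Let $\vartheta_1$ be the coefficient of the smaller side, and $\vartheta_2$ the other.

Since $u\otimes\bar u\ll\rho_{S_1}$, the spectral measures of both $\sigma u$ and $\sigma u'$ are dominated by marginals of (4.2). By Plancherel, each side satisfies
$$\mathcal N(\mathbf a)\ll|\mathbf a|^4\sum_{\text{boxes }B}\mathsf m_{y_0}(B)^2.$$
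By Lemma 2.3(2), $\vartheta_1$ is $K$-flat and $\tau(Q_2)\mathcal N_2(\mathbf e)\ll\mathfrak q^{-1/2+\epsilon}\ll K^{-3/4}$.

Take $P_0=K^{\epsilon_0}$ with $\epsilon_0$ small and fixed. By Lemma 4.2(1), $(K,P_0)$ must be degenerate. We claim that
$$\sum_{x\in\mathcal X}\vartheta_1(n(x))\ll K^\epsilon,\qquad\sum_{x\in\mathcal X,\ d(x)=d}\vartheta_2(n(x))\ll K^\epsilon.\tag{4.3}$$
Given this, Cauchy–Schwarz bounds the last term of (4.1) by $K^\epsilon P_0^{-1/2}$. Hence $|\langle F,h\rangle|^2\ll\epsilon_0+o(1)$, a contradiction.

For the first bound, note that distinct elements of $\mathcal X$ that are congruent modulo $Q_1$ differ by at least $Q_1K^{-4\delta_1}>2/k_1$. By the derivative bounds, each value of $\vartheta_1$ is $\ll K^\epsilon$ times its mean within distance $1/k_1$, up to a negligible error. So the sum is $\ll K^{1+\epsilon}\mathcal N_1(\mathbf e)+1$.

For the second, let $\varsigma$ be the spectral measure of the vector of the larger side under the single operator $n(1/d)$. It is a measure on the circle. The sum is at most $O(d)$ times the largest $\varsigma$-mass of an arc of length $1/d$.

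By (4.2), the frequency $\alpha$ contributes mass $O(\mathsf m_1(\alpha))$ to $\varsigma$. This mass lies within $O(1/d)$ of $\prod\psi_v(\alpha/d)$, up to summable tails, where the product is over the places of the larger side. By the product formula, that point is the inverse of
$$\prod_{v\text{ in the smaller side}}\psi_v(\alpha/d)\cdot\prod_{\ell\mid d}\psi_\ell(\alpha/d).$$
On a box of the smaller side, the first factor is constant up to $O(1/d)$. The second runs through the $d$-th roots of unity as $\alpha$ varies modulo $d$. So an arc meets $O(1)$ classes modulo $d$ in each box. By Lemma 2.3(3) it has mass $\ll K^\epsilon/d$. This proves (4.3). ∎

## 5. Bound of the local fourth moment

This section is local. Here $\rho$ denotes any sequence of positive operators on $V$ with bounded trace. On $\prod_{p\in S'}U_p$ put
$$\Phi_\rho(\kappa)=\dim V\,\langle\rho\kappa v,\kappa v\rangle,\qquad\text{and let}\qquad\mathcal E_r=r\sum_{\xi\bmod r}\operatorname{tr}(\rho P_\xi)^2 .$$
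By (2.2), the map $\rho\mapsto\Phi_\rho$ is uniformly bounded from the trace norm to $L^1$.

**Proposition 5.1.** *Assume that*

1. $\lim_{R\to\infty}\limsup\sum_{r\ge R}\mathcal E_r=0$;
2. *$\|\rho_{S_1}\|_{\rm HS}\to0$ for every nonempty $S_1\subset S'$.*

*Then for each $\epsilon>0$ there is $R$ such that $\Phi_\rho$ is eventually within $\epsilon$, in $L^1$, of a $U(R)$-invariant function.*

### 5.1. The Whittaker function

Fix $p\in S'$ and drop it from the notation. Call a function on a $p$-adic ball *regular* if, after the ball is rescaled to $\mathbb Z_p$, it is a convergent power series with coefficients $O(1)$. If $\Theta$ is regular and $|\Theta'|\gg1$, then $\int\psi(t\Theta)=0$ unless $|t|\ll1$.

Let $W=\pi(\bar n(1))v$, viewed as a function of $m\in\mathbb Z_p$. Descriptions of the following kind also appear in [Fi].

**Lemma 5.2.** *There is $D\in\mathbb Q_p$ with $|D|\asymp1$ and with the following property. Fix $\epsilon_1>0$, and let $W'$ be the restriction of $W$ to the set where $|m|\ge\epsilon_1$ and $|m^2+4D|\ge\epsilon_1$. Then eventually $\|W-W'\|^2\ll\epsilon_1^{1/2}$. There is a fixed power $C_0$ of $p$ such that, on each class modulo $C_0$ in this set,*
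$$W(m)=\sum_sc_s\,\psi(\phi_s(m)/T),\qquad m\phi_s'(m)=s(m).$$
*The sum is over at most two analytic roots of $s^2-ms-D=0$. The $c_s$ are bounded constants and the $\phi_s$ are regular, with bounds depending on $\epsilon_1$.*

*Proof.* The central character is trivial and $c_p$ is large. So $\pi_p$ is attached to a character $\theta$ of a quadratic étale algebra $E$, and $\theta$ has order at most two on $\mathbb Q_p^\times$. For $t$ in a fixed neighborhood of $0$ we can write $\theta(\exp t)=\psi(\operatorname{tr}(\mathfrak bt)/T)$, with $\operatorname{tr}\mathfrak b=0$ and $|\mathfrak b|\asymp1$. Put $D=\mathfrak b^2$.

The gamma factors of the twists of $\pi_p$ are Tate integrals over $E$ [JL]. The local functional equation therefore says that, in the usual Kirillov variable,
$$\pi(w)u(\alpha)=c_E\int_{E^\times}\theta(z)^{-1}\psi(\operatorname{tr}z)\,u(\operatorname{Nm}z/\alpha)\,|\operatorname{Nm}z|^{1/2}d^\times z .$$
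For split $E$ this is a stable integral. Since $\bar n(1)=wn(-1)w^{-1}$, we get, with $|c|\ll1$,
$$W(m)=cT\int_{\operatorname{Nm}z/m\in T^2p^{-c_p}\mathbb Z_p^\times}\theta(z)^{-1}\psi\Big(\frac{\operatorname{tr}z-\operatorname{Nm}z/m}T\Big)|\operatorname{Nm}z|^{1/2}d^\times z .$$
Large $z$ contribute nothing, because the phase is nonstationary along the norm one torus.

The critical points are $z=\mathfrak b+s$ with $s=\operatorname{Nm}z/m$, that is, $s^2-ms-D=0$. In logarithmic coordinates the Hessian is $\operatorname{tr}(zt^2)-s(\operatorname{tr}t)^2$. Its determinant has size $|s^2+D|\asymp|m^2+4D|^{1/2}$. The parameters range over a fixed compact set, so stationary phase gives the formula uniformly. The derivative of the critical value is $\operatorname{Nm}z/m^2=s/m$.

Finally, conjugation by $\bar n(1)$ sends a cell $\xi$ of $v$ to the strip $\xi_{21}+\det\xi/\xi_{21}$. A monic quadratic congruence modulo $r$ has $O(r^{1/2})$ roots. By Lemma 2.1(1), each strip thus carries $O(r^{-1/2})$ of $\|W\|^2$. The excluded set lies in three balls of radius $O(\epsilon_1)$. ∎

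With $\sqrt{m^2+4D}=2s-m$, we have
$$s'=\frac12\Big(1+\frac m{\sqrt{m^2+4D}}\Big),\qquad s''=\frac{2D}{(m^2+4D)^{3/2}}.\tag{5.1}$$

### 5.2. The inequality at one prime

Let $M=C_1T$, where $C_1$ is a fixed power of $p$ that is large in terms of $\epsilon_1$ and $C_0$. The vectors of $V$ supported on $|m|\ge\epsilon_1$ have period $M$. We embed them isometrically in $\ell^2(\mathbb Z/M)$.

Let $\mathcal W$ be a finite dimensional Hilbert space. Let $\rho\ge0$ act on $\ell^2(\mathbb Z/M)\otimes\mathcal W$, with entries $\rho(m,m')\in\operatorname{End}\mathcal W$. Below, operators carry the Hilbert–Schmidt norm. For $x\in\mathbb Z_p$, $y\in\mathbb Z_p^\times$ and $t\mid M$, define
$$\Psi(x,y)=T\langle\rho\,n(x)a(y)W',n(x)a(y)W'\rangle\in\operatorname{End}\mathcal W,$$
$$\mathcal B_t=\sum_{\substack{h\bmod M\\ t\mid h}}\ \sum_{j\bmod M/t}\Big\|\sum_{m\equiv j\ (M/t)}\rho(m,m+h)\Big\|^2 .$$

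**Lemma 5.3.** *For each fixed power $R\ge C_0$ of $p$, there is $\Psi_0$, depending only on $(x,y)$ modulo $R$, with*
$$\|\Psi-\Psi_0\|_2^2\ll\sum_{R\le t\le M/R}\mathcal B_t+O_R(\mathcal B_1).$$
*The first implied constant is independent of $R$. Moreover $\|\Psi\|_2^2\ll\sum_{t\mid M}\mathcal B_t$.*

*Proof.* We may take $C_0$ large and restrict $y$ to one class modulo $C_0$. The entries of $T^{1/2}n(x)a(y)W'$ are sums of terms $c\,\psi((mx+\phi_s(my))/T)$, where $c$ is bounded and depends only on $s$ and on $m\bmod C_0$. Split this vector into pieces indexed by $\iota=(j,s)$, where $j$ is the class of $m$ modulo $R$. Then $\Psi=\sum_{\iota,\iota'}\Psi_{\iota\iota'}$. There are three kinds of pairs.

*(a) Either $j\not\equiv\pm j'$, or $j\equiv j'$ with different roots.* By (5.1), the values of $s'$ on the two pieces differ by $\gg_R1$. Subdivide the pieces, in a way depending only on $R$, so that the same holds for difference quotients of $s$.

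Expand $\|\Psi_{\iota\iota'}\|_2^2$ as a sum over $(m_1,m_2)$ and $(m_3,m_4)$. The $x$-integral forces $m_3-m_1\equiv m_4-m_2\pmod T$. Up to a bounded term, the $y$-derivative of the phase then has size $\gg_R|(m_3-m_1)/T|$. So each $(m_1,m_2)$ interacts with $O_R(1)$ pairs, and $\|\Psi_{\iota\iota'}\|_2^2\ll_R\mathcal B_1$.

*(b) $\iota=\iota'$.* Here
$$\Psi_{\iota\iota}=|c|^2\sum_{R\mid h}\psi(hx/T)\sum_{m\equiv j\ (R)}\rho(m,m+h)\,\psi\Big(\frac{\phi_s((m+h)y)-\phi_s(my)}T\Big).$$
Terms with different $h\bmod T$ are orthogonal in $x$. Put $t=(h,M)$.

Suppose $t\le M/R$. The last factor depends only on $m$ modulo $M/t$. Since $|s''|\gg1$, the factors for $m$ and $m'$ in one class modulo $C_0$ are orthogonal in $y$ unless $|h(m-m')/T|\ll1$. So these terms contribute $O(\mathcal B_t)$, both to $\|\sum_\iota\Psi_{\iota\iota}\|_2^2$ and to $\sum_\iota\|\Psi_{\iota\iota}\|_2^2$.

Let $\Psi_0$ be the sum over $\iota$ of the terms with $t>M/R$. Their phases depend only on $m,x,y$ modulo $R$. They contribute $O(\mathcal B_{M/R})$ to $\sum_\iota\|\Psi_{\iota\iota}\|_2^2$, and $\|\Psi_0\|_2^2\ll_R\mathcal B_{M/R}$.

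*(c) $j'\equiv-j$.* The $x$-frequencies of $\Psi_{\iota\iota'}$ determine $2j$ modulo $R$. So these terms are orthogonal up to bounded multiplicity. Positivity of $\rho$ gives $\|\Psi_{\iota\iota'}\|^2\le\|\Psi_{\iota\iota}\|\,\|\Psi_{\iota'\iota'}\|$ pointwise. Their total is therefore $\ll\sum_\iota\|\Psi_{\iota\iota}\|_2^2$, which was bounded in (b).

This proves the first claim. The second is the case $R=C_0$. ∎

We now compare $\mathcal B_t$ with the cells. Let $\mathcal Z_t$ be the group generated by translation by $M/t$ and multiplication by $\psi(m/t)$. Let $\mathcal M_t$ be the average over conjugation by $\mathcal Z_t$. It preserves positivity, and $\mathcal B_t=t\|\mathcal M_t\rho\|^2$.

Put $r=\min(t,M/t)$. The group $\mathcal Z_r$ is abelian, with $r^2$ eigenprojections $\Pi$ of equal rank. Its commutant is spanned by $\mathcal Z_{M/r}$. Hence
$$\mathcal B_r=r\sum_\Pi\|\Pi\rho\Pi\|^2,\qquad\mathcal B_{M/r}=r\sum_\Pi\|\operatorname{tr}_{\ell^2}(\Pi\rho)\|^2.\tag{5.2}$$
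Both are at most $r\sum_\Pi\operatorname{tr}(\Pi\rho)^2$.

Suppose $\rho$ is supported on the embedded part of $V$. Reducing $r$ by a bounded factor only merges the $\Pi$, so we may assume that $r$ is a scale. Let $\Pi$ have support $m\equiv j$ and translation eigenvalue $\psi(j'/r)$. By (2.1), it is orthogonal to the cell $\xi$ unless $\xi_{21}\equiv j$ and $C_1\xi_{11}\equiv jj'\pmod r$. Since $\det\xi$ is fixed and $|m|\ge\epsilon_1$, this leaves $O(1)$ cells. Thus $\operatorname{tr}(\Pi\rho)^2\ll\sum_\xi\operatorname{tr}(\Pi P_\xi\rho P_\xi)^2$. Summing over $\Pi$ gives
$$\mathcal B_t\ll\mathcal E_r\qquad\text{for a scale }r\asymp\min(t,M/t).\tag{5.3}$$

### 5.3. Proof of Proposition 5.1

Modulo the center, the matrices $n(x)a(y)\bar n(1)a(y')$ with $x\in\mathbb Z_p$ and $y,y'\in\mathbb Z_p^\times$ are the elements of $U_p$ whose lower entries are units. Haar measure is a constant multiple of $dx\,dy\,dy'$ there, and $a(y')$ fixes $v_p$. Finitely many left translates of this set cover $U_p$, and the hypotheses are invariant under conjugating $\rho$. So it suffices to work in the coordinates $(x_p,y_p)_{p\in S'}$.

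A strip modulo $r$ has mass $O(\mathcal E_r^{1/2})$. By hypothesis (1), we may therefore compress $\rho$ to the set $|m_p|\ge\epsilon_2$ at a small cost in trace norm. The hypotheses persist. On vectors supported in this set, Plancherel in $x$ shows that
$$u\mapsto T_p^{1/2}\langle u,n(x)a(y)(W-W')\rangle$$
has squared operator norm $\ll\epsilon_2^{-1}\|W-W'\|^2$. Taking $\epsilon_1$ small in terms of $\epsilon_2$, we may replace each $W$ by $W'$ at a small cost in $L^1$. Call the resulting function $\Phi'$.

Fix $p\in S'$. Apply the first part of Lemma 5.3 at $p$, with the other variables fixed. Then apply its second part at the other primes in turn, to the positive operators $\mathcal M_t\rho$. We obtain a $U_p(R)$-invariant $\Phi_0$ with
$$\|\Phi'-\Phi_0\|_2^2\ll\sum_{t:\ R\le t_p\le M_p/R}\mathcal B_t+O_R\Big(\sum_{t:\ t_p=1}\mathcal B_t\Big).$$
Now $t=\prod t_{p'}$, $\mathcal M_t=\bigotimes\mathcal M_{t_{p'}}$ and $\mathcal B_t=t\|\mathcal M_t\rho\|^2$.

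The proof of (5.3) applies to these products, and each scale arises from $O(1)$ values of $t$. By hypothesis (1), the first sum is eventually small once $R$ is large.

In the second sum, let $S_1\ni p$ be the set of $p'$ with $t_{p'}^2\le M_{p'}$. By (5.2) and positivity, $\mathcal B_t\ll r\|\rho_{S_1}\|^2$. So the terms with bounded $r$ tend to zero by hypothesis (2). The remaining terms are small by hypothesis (1). Hence the second sum tends to zero.

Thus $\Phi_\rho$ is close in $L^1$ to its average over $U_p(R)$, for each $p\in S'$. These averages are commuting contractions of $L^1$, and the proposition follows. ∎

## 6. Proof of Theorem 1.1

### 6.1. Sufficiency

By Theorem 1.3, we may assume that $N$ is unbounded and $\omega(q)\le(\log qk)^{o(1)}$. Pass to a subsequence in which the $p$-adic valuations of $q$ and of $q/N$ are each constant or tend to infinity, for every $p\in S$. Let $S'$ and $S''\subset S'$ be the sets of primes where they respectively tend to infinity. Since $qk/N\to\infty$,
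$$kQ\to\infty\qquad\text{or}\qquad S''\ne\emptyset.\tag{6.1}$$

Let $\phi$ be any sequence of test functions as in the definition of $\mathcal D_N(f)$. Lift $\phi$ to $X$ and put $\tilde\phi(g)=\phi(g\prod_{p\in S'}a(T_p))$. Then
$$D_f(\phi)=\int_X\tilde\phi\,(|\varphi_v|^2-1).$$
Let a subscript $R$ denote the average over $\prod_{p\in S'}U_p(R)$. For fixed $R$, the function $\tilde\phi_R$ is bounded, Lipschitz and of bounded level. So $\int\tilde\phi_R(|\varphi_v|^2-1)\to0$ by Proposition 3.1. It remains to show that $\int(\tilde\phi-\tilde\phi_R)|\varphi_v|^2$ is eventually small, for a suitable fixed $R$.

By Proposition 3.1, little mass lies outside a large compact subset of $Y_0(1)$. Cover this subset by a fixed finite partition of unity, made of functions $b^2$ with small support. On each support, freeze the variable $z$ in $\tilde\phi$. The Lipschitz condition makes the total error small.

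Next, split $\prod_{\ell\mid Q}U_\ell$ into $O(1)$ cosets on which $\tilde\phi$ is constant. By Schur orthogonality on the $V_\ell$, each resulting piece is a fixed multiple of
$$\int(\phi'-\phi'_R)\,\Phi_{\rho'}\,d\kappa,\qquad|\phi'|\le1,\quad0\le\rho'\le\rho,\tag{6.2}$$
where $\rho$ is the operator attached to $b$ in Section 3. We modify $\rho'$ in two steps.

For $p\in S''$, choose a power $r_p\to\infty$ of $p$ such that $pr_p$ is a scale dividing $q/N$. The function $\phi'-\phi'_R$ is right invariant under $\bar n((T_p/pr_p)\mathbb Z_p)$. Averaging $v_p\otimes\bar v_p$ over this group splits $v_p$ according to $\xi_{12}$ modulo $pr_p$. By Lemma 2.1(1), each component lies in a single cell modulo $r_p$. So the average commutes with the normal subgroup $U_p(T_p/r_p)$. Consequently (6.2) is unchanged when we replace $\rho'$ by $\sum_{\xi\bmod r_p}P_\xi\rho'P_\xi$. Do this for every $p\in S''$.

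Then replace $\rho'$ by $(1-P_\Omega)\rho'(1-P_\Omega)$. By Proposition 4.3, this changes it by $o(1)$ in trace norm.

We check the hypotheses of Proposition 5.1. Corollary 3.2 gives $\mathcal E_r\ll1/r$ for $r\le Z^\eta$. For larger $r$ no heavy cells remain, so $\mathcal E_r\ll(\log r)^{-|S|-1}$. Both bounds are summable over integers composed of primes in $S$. This is hypothesis (1).

If $S_1$ contains a prime $p\in S''$, then $\rho'_{S_1}$ is block diagonal for the cells modulo $r_p$. Hence $\|\rho'_{S_1}\|_{\rm HS}^2\le\mathcal E_{r_p}/r_p\to0$. If $S_1$ is disjoint from $S''$, the first modification does not affect $\rho'_{S_1}$. Moreover $\mathfrak q/T_{S_1}\to\infty$ by (6.1), so Proposition 4.4 applies. This is hypothesis (2).

Since $\phi'-\phi'_R$ is orthogonal to the $U(R)$-invariant functions, Proposition 5.1 makes (6.2) as small as we please. This proves part (1). ∎

### 6.2. Necessity

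Suppose that $\mathcal D_N(f)\to0$ along a sequence with $qk/N$ bounded. We may assume that $k$ and $j=[\Gamma_0(N):\Gamma_0(q)]$ are constant. The density of $\mu_f/\mu_f(1)$ with respect to $\mu/\mu(1)$ on $Y_0(N)$ has the form $\Phi=y^k\sum_{i\le j}|f_i|^2$, with $f_i$ holomorphic.

Fix a small disc $B$ inside the standard fundamental domain. Its translates by $\Gamma_0(N)\backslash\mathrm{SL}_2(\mathbb Z)$ are disjoint in $Y_0(N)$. Given $b\in C_c^\infty(B)$, place a copy of $\pm b$ on each translate, with suitable signs. Testing against this function shows that the average over $\gamma$ of $|\int b\,(\Phi\circ\gamma-1)\,d\mu|$ tends to zero. By a diagonal argument, we can choose translates with $\Phi\circ\gamma\to1$ weakly on $B$.

Montel's theorem now gives holomorphic $g_1,\dots,g_j$ on $B$ with $\sum_i|g_i|^2=y^{-k}$. By polarization,
$$\sum_{i\le j}g_i(z)\overline{g_i(z')}=\Big(\frac{z-\bar z'}{2i}\Big)^{-k}.$$
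As $z'$ varies, the left side stays in a space of dimension at most $j$. The functions on the right have distinct poles and so are linearly independent. This contradiction proves part (2). ∎

## References

[BL] J. Bourgain, E. Lindenstrauss, *Entropy of quantum limits*, Comm. Math. Phys. 233 (2003).

[Ca] W. Casselman, *The restriction of a representation of $GL_2(k)$ to $GL_2(\mathfrak o)$*, Math. Ann. 206 (1973).

[CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. reine angew. Math. 387 (1988).

[Fi] M. Fischer, *$L^4$-norms of automorphic forms in the depth aspect*, arXiv:2602.19646.

[He] K. Henriot, *Nair–Tenenbaum bounds uniform with respect to the discriminant*, Math. Proc. Cambridge Philos. Soc. (2012), and erratum; arXiv:1102.1643.

[HL] J. Hoffstein, P. Lockhart, *Coefficients of Maass forms and the Siegel zero*, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. 140 (1994).

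[HR] J. Hoffstein, D. Ramakrishnan, *Siegel zeros and cusp forms*, Int. Math. Res. Not. (1995).

[Ho] R. Holowinsky, *Sieving for mass equidistribution*, Ann. of Math. 172 (2010).

[HS] R. Holowinsky, K. Soundararajan, *Mass equidistribution for Hecke eigenforms*, Ann. of Math. 172 (2010).

[How] R. Howe, *Kirillov theory for compact $p$-adic groups*, Pacific J. Math. 73 (1977).

[Hu] Y. Hu, *Triple product formula and mass equidistribution on modular curves of level N*, arXiv preprint (2014).

[Ic] A. Ichino, *Trilinear forms and the central values of triple product L-functions*, Duke Math. J. 145 (2008).

[IS] H. Iwaniec, P. Sarnak, *$L^\infty$ norms of eigenfunctions of arithmetic surfaces*, Ann. of Math. 141 (1995).

[JL] H. Jacquet, R. Langlands, *Automorphic forms on GL(2)*, Lecture Notes in Math. 114 (1970).

[Ki] H. Ki, *$L^4$-norms and sign changes of Maass forms*, arXiv preprint (2023).

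[KS] H. Kim, P. Sarnak, Appendix 2 to H. Kim, *Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$*, J. Amer. Math. Soc. 16 (2003).

[KMT] O. Klurman, A. Mangerel, J. Teräväinen, *Multiplicative functions in short arithmetic progressions*, Proc. Lond. Math. Soc. (2023).

[LS] E. Le Masson, T. Sahlsten, *Quantum ergodicity and Benjamini–Schramm convergence of hyperbolic surfaces*, Duke Math. J. 166 (2017).

[MV] P. Michel, A. Venkatesh, *The subconvexity problem for $GL_2$*, Publ. Math. IHÉS 111 (2010).

[N1] P. Nelson, *Equidistribution of cusp forms in the level aspect*, Duke Math. J. 160 (2011).

[N2] P. Nelson, *Microlocal lifts and quantum unique ergodicity on $GL_2(\mathbb Q_p)$*, Algebra Number Theory 12 (2018).

[N3] P. Nelson, *Soft bounds for local triple products and the subconvexity-QUE implication for $GL_2$*, arXiv:2505.13256.

[NPS] P. Nelson, A. Pitale, A. Saha, *Bounds for Rankin–Selberg integrals and quantum unique ergodicity for powerful levels*, J. Amer. Math. Soc. 27 (2014).

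[Qiu] K. Qiu, *Quantum variance of holomorphic modular forms and Benjamini–Schramm convergence*, arXiv:2611.30628.

[Sh] P. Shiu, *A Brun–Titchmarsh theorem for multiplicative functions*, J. reine angew. Math. 313 (1980).

[ST] K. Soundararajan, J. Thorner, *Weak subconvexity without a Ramanujan hypothesis*, Duke Math. J. 168 (2019).

[Zh] T. Zhu, *The random wave conjecture for the fourth moment of Hecke–Maass forms*, arXiv:2612.39693.
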